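\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[in]{fullpage}
\usepackage{parskip}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[subsubsection]{Definition}
\newtheorem{rmq}[subsubsection]{Remark}
\numberwithin{equation}{subsubsection}
\setlist[enumerate]{label={\upshape(\roman*)}}

\DeclareMathOperator{\cw}{cw}
\DeclareMathOperator{\wid}{wd}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\hwid}{\widehat{\wid}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ka}{\mathfrak{a}}
\newcommand{\La}{\Lambda}

\title{Uniform commutator width in amenable linear groups}
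\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{center}
\textbf{Abstract:}
\end{center}
We show that the commutator width of a $d$-generator linear group without non-abelian free subgroups is bounded in terms of $d$ alone, independently of the field and of the dimension. The same holds for virtually polycyclic groups. More precisely, the width exceeds the largest width of a finite quotient by at most $10d$. We deduce uniform bounds for lower central words and for non-commutator words, which extends theorems of Nikolov and Segal from finite groups to these groups.

\section{Introduction}
\subsection{Preamble}
\subsubsection{Reminder on finite groups}
The commutator width $\cw(G)$ of a group $G$ is the least $n\le\infty$ such that every element of the derived subgroup $G'$ is a product of $n$ commutators. One defines in the same way the width of a word $w$, using the values of $w$ and their inverses as generators of the verbal subgroup $w(G)$.

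A $d$-generator nilpotent group has commutator width at most $d$, whatever its class, as Stroud observed (see \cite[sect.~1]{NS3}). Segal \cite{Se1} found a bound depending only on $d$ for finite soluble groups, and Nikolov and Segal \cite{NS1} found one for all finite groups. They also bounded the width of the lower central words and of the non-commutator words \cite{NS1,NS2,NS3}. The whole content of these theorems is their uniformity. The proofs go down a normal series and solve an equation in each factor, by counting arguments that need the factor to be finite.

\subsubsection{Beyond finite groups}
Non-abelian free groups have infinite commutator width \cite{Rh1}, so one turns to soluble groups. Rhemtulla \cite{Rh2} proved in 1969 that the commutator width of a finitely generated soluble group is finite if its quotient by some abelian normal subgroup satisfies the maximal condition on normal subgroups. This covers derived length three. Roman'kov \cite{Ro} proved that every word has finite width in a virtually polycyclic group, and Segal \cite{Se2} extended this to virtually soluble minimax groups. We refer to \cite{BM} for a recent survey.

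It is a well-known question whether every finitely generated soluble group has finite commutator width \cite[Question 21]{Ni}. By considering free soluble groups, one sees that this is again a question of uniformity: \emph{is the commutator width of a soluble group bounded in terms of its number of generators and its derived length?} The theorems just quoted rest on chain conditions, and give bounds that depend on the group. To our knowledge, no uniform bound was known for soluble linear groups, or even for polycyclic groups.

We settle the uniformity problem for these groups. The bound does not involve the derived length, and the group need only be virtually soluble. We do not settle the question for arbitrary soluble groups (see Remark \ref{limit}).

\subsection{Comparison with finite quotients}
Let $\cV$ be the class of groups having a subgroup of finite index whose derived subgroup is nilpotent. It contains the virtually polycyclic groups and the finitely generated linear groups without non-abelian free subgroups, that is, the amenable ones (\ref{classV}).

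For a normal subgroup $H$ of $G$, let $\wid(H,G)$ be the least $n$ such that every element of $[H,G]$ is a product of $n$ commutators $[h,g]$ with $h\in H$ and $g\in G$. Thus $\cw(G)=\wid(G,G)$. Set
\[\hwid(H,G)=\sup_U\ \wid(HU/U,G/U),\]
where $U$ runs over the normal subgroups of finite index. Our main result is the following (\ref{main}).

\begin{thm}\label{thmA}
Let $G\in\cV$ be generated by $d$ elements, and let $H$ be a normal subgroup such that $G/H$ is virtually polycyclic. Then
\[\hwid(H,G)\le\wid(H,G)\le\hwid(H,G)+10d.\]
\end{thm}

This may be compared with the theorem of Linnell and Warhurst \cite{LW,KN}, by which a virtually polycyclic group needs at most one generator more than its profinite completion. Nikolov and Segal bound $\hwid(H,G)$ by a function $\kappa(d)$ of polynomial growth (\ref{NS}), so we obtain:

\begin{cor}\label{corA}
Let $G$ be a $d$-generator group that is either virtually polycyclic, or a subgroup of $GL_n(k)$ without non-abelian free subgroups, for some $n$ and some field $k$. Then $\cw(G)\le\kappa(d)+10d$.
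\end{cor}

In derived length three the theory of finite groups is not needed. Rhemtulla's argument spends a commutator on each generator of the module $G'/G''$, and so gives a bound that is quadratic in $d$. We find the true order of growth (\ref{three}).

\begin{thm}
The commutator width of the free soluble group of rank $d$ and derived length three lies between $\lfloor d/2\rfloor$ and $7d$.
\end{thm}

\subsection{Other words}
We also show that every element of $G'$ is a product of boundedly many conjugates of the generators and their inverses. This gives access to the other words treated by Nikolov and Segal (\ref{words}).

\begin{thm}
Let $w$ be a lower central word $[x_1,\dots,x_c]$, or a non-commutator word such as $x^q$. The width of $w$ in a $d$-generator group of the class $\cV$ is bounded in terms of $w$ and $d$.
\end{thm}

Some restriction on $w$ is necessary, since $[[x_1,x_2],[x_3,x_4]]$ has unbounded width already in finite $p$-groups with a fixed number of generators \cite{Ro,Se2}.

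\subsection{Quadratic equations and a homotopy lemma}
\subsubsection{The quadratic layer}
Let $R$ be a nilpotent normal subgroup of $G=\langle g_1,\dots,g_d\rangle$. Try to solve $\prod_j[x_j,g_j]=a$, with $x_j\in R$, by successive approximation. Every layer leads to a linear equation except $R'/[R',G]$, where the equation is quadratic. Quadratic layers of this kind occur in \cite{Se1,NS1}, where they are treated over a finite field. In our situation the unknowns lie in a module over the centre of $\bZ[G/R]$. Neither the Krull dimension of this ring nor the number of generators of $R/R'$ is bounded in terms of $d$.

\subsubsection{Solving on a subvariety of codimension two}
The equation has a solution in an \'etale neighbourhood of the trivial character. A form of Lindel's lemma \cite{Li} then gives a solution modulo only two central elements $\nu_1,\nu_2$ of the augmentation ideal, however many unknowns there are (\ref{hensel}). These two elements depend on $a$. Multiplication by each $\nu_i$ on a free resolution of $\bZ$ is null-homotopic, so it sends $R/R'$ into a submodule with $d$ generators (\ref{homotopy}). The error therefore costs $2d$ commutators.

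\subsubsection{Surfaces and approximation}
In the last section we bound the genus of the classes in $H_2(G,\bZ)$ (\ref{genus}). We also show that a non-trivial finitely generated perfect group cannot be approximated by soluble linear groups (\ref{approx}). For finite soluble groups this is due to Nikolov, Schneider and Thom \cite{NST}.

\section{Products of commutators}
This section fixes the notation, states the results on finite groups that we use, and separates the linear layers from the quadratic one.

\subsection{Generalities}
\subsubsection{Conventions}\label{conv}
We write $x^g=g^{-1}xg$ and $[x,g]=x^{-1}x^g$, so that
\begin{equation}\label{ident}
[xy,g]=[x,g]^y[y,g],\qquad [x,gh]=[x,h][x,g]^h.
\end{equation}
We put $[K,{}_0R]=K$ and $[K,{}_{i+1}R]=[[K,{}_iR],R]$. The subgroup of $K$ generated by the $m$-th powers is $K^m$. Modules are right modules. The augmentation ideal of $\bZ Q$ is $I_Q$, and $\lambda\mapsto\lambda^*$ is the anti-involution of $\bZ Q$ that inverts the group elements.

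If $K\le H$ are normal in $G$, and a bar denotes images modulo $[K,G]$, then lifting commutators gives
\begin{equation}\label{devis}
\wid(H,G)\le\wid(\bar H,\bar G)+\wid(K,G).
\end{equation}

A \emph{length} on $G$ is a function $|\cdot|:G\to[0,\infty)$ such that $|1|=0$, $|x^{-1}|=|x^g|=|x|$ and $|xy|\le|x|+|y|$. It satisfies $|[x,y]|\le2\min(|x|,|y|)$.

When generators $g_1,\dots,g_d$ of $G$ are given, $\|x\|$ denotes the least number of conjugates of the $g_j^{\pm1}$ whose product is $x$. This is a length. Quotients of $G$ are always equipped with the images of these generators. For a normal subgroup $K$ we set
\[\Pi(K)=\{[x_1,g_1]\cdots[x_d,g_d]\ :\ x_1,\dots,x_d\in K\}.\]
Every $x\in\Pi(K)$ has $\|x\|\le2d$.

\subsubsection{The class $\cV$}\label{classV}
A group $G$ lies in $\cV$ if and only if it has a normal subgroup $N$ of finite index with $N'$ nilpotent. The class is closed under subgroups, quotients and central extensions. By theorems of Mal'cev it contains the soluble linear groups and the polycyclic groups \cite[sect.~15.1]{Rob}, and hence their finite extensions. By the Tits alternative \cite{Ti} it therefore contains every finitely generated linear group without non-abelian free subgroups.

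We shall use that virtually polycyclic groups are finitely presented and residually finite, and that their subgroups are finitely generated \cite[sect.~5.4]{Rob}.

\subsection{Reminder on the results of \cite{NS3}}
A word is a \emph{non-commutator word} if some variable has non-zero exponent sum in it. The three statements below follow respectively from \cite[Thms.~1.2, 1.4, 1.1]{NS3}. The third goes back to \cite{Se1}.

\begin{thm}\label{NS}
There are functions $\kappa(d)=O(d^4)$, $\kappa_1(w,d)$ and $\kappa_2(r,d)$ with the following properties, for every finite group $G=\langle g_1,\dots,g_d\rangle$.
\begin{enumerate}
\item If $H$ is normal in $G$, every element of $[H,G]$ is a product of $\kappa(d)$ commutators $[h,g_j^{\pm1}]$ with $h\in H$.
\item A non-commutator word $w$ has width at most $\kappa_1(w,d)$ in $G$.
\item If $G$ is soluble and $G=G'\langle y_1,\dots,y_r\rangle$, then $G$ is generated by $\kappa_2(r,d)$ conjugates of the $y_i$.
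\end{enumerate}
\end{thm}

\subsection{Linear and quadratic layers}
Let $G=\langle g_1,\dots,g_d\rangle$ be any group. The first lemma is classical \cite[Lem.~2]{Rh2}, and the second is the usual successive approximation.

\begin{lemma}\label{abelian}
If $B$ is an abelian normal subgroup of $G$, then $[B,G]=\Pi(B)$.
\end{lemma}
\begin{proof}
The $g_j-1$ generate $I_G$ as a left ideal. Hence, in additive notation, $[B,G]=BI_G=\sum_jB(g_j-1)$.
\end{proof}

\begin{lemma}\label{linear}
Let $D$ and $R$ be normal subgroups of $G$ such that $D\le R'$ and $[D,{}_cR]=1$ for some $c$. Then $[D,G]=\Pi(D)$.
\end{lemma}
\begin{proof}
Put $D_i=[D,{}_iR]$ and let $a\in[D,G]$. We show by induction that $a\in\Pi(D)[D_i,G]$ for all $i$. The case $i=0$ is trivial, and the case $i=c$ is the lemma.

Suppose that $a\in\prod_j[x_j,g_j]\cdot[D_i,G]$ with $x_j\in D$. The three subgroups lemma gives
\[[D_i,D]\le[D_i,R']\le D_{i+2}\le[D_{i+1},G].\]
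Modulo $[D_{i+1},G]$, the subgroup $D_i$ is therefore centralized by $D$, and in particular it is abelian. By \ref{abelian} and \eqref{ident}, there are $u_j\in D_i$ such that
\[a\equiv\prod_j[x_j,g_j]\cdot\prod_j[u_j,g_j]\equiv\prod_j[u_jx_j,g_j]\pmod{[D_{i+1},G]}.\qedhere\]
\end{proof}

Now let $K$ be a normal subgroup such that $K'$ is central in $G$. For $u,v\in K$ and $\mu=\sum_g n_gg\in\bZ G$, write $[u,v^\mu]=\prod_g[u,v^g]^{n_g}$.

\begin{prop}\label{quadratic}
Let $r_1,\dots,r_n\in G$. There are elements $\mu_{ik}\in\bZ G$, for $1\le i,k\le n$, such that for all $u_1,\dots,u_n\in K$,
\[\prod_i[u_i,r_i]\cdot\prod_{i,k}[u_i,u_k^{\mu_{ik}}]\in\Pi(K).\]
\end{prop}
\begin{proof}
Let $F$ be the free group on $f_1,\dots,f_d$, mapped onto $G$ by $f_j\mapsto g_j$, and let $w_i\in F$ lift $r_i$. Let $\cF$ be the free group on $f_1,\dots,f_d,e_1,\dots,e_n$, and let $E$ be the normal closure of the $e_i$. The group $E$ is generated by the $e_i^f$ with $f\in F$.

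In the $\bZ F$-module $E/E'$, the element $\sum_ie_i(w_i-1)$ lies in $\sum_j(E/E')(f_j-1)$. So there are $x_j\in E$ such that
\[\delta=\Big(\prod_i[e_i,w_i]\Big)^{-1}\prod_j[x_j,f_j]\in E'.\]
Modulo $[E',\cF]$, the subgroup $E'$ is central, and it is generated by the elements $[e_i^f,e_k^{f'}]\equiv[e_i,e_k^{f'f^{-1}}]$. Hence there are $\tilde\mu_{ik}\in\bZ F$ with
\[\delta\equiv\prod_{i,k}[e_i,e_k^{\tilde\mu_{ik}}]\pmod{[E',\cF]}.\]
Let $\mu_{ik}$ be the image of $\tilde\mu_{ik}$ in $\bZ G$. The homomorphism $\cF\to G$ given by $f_j\mapsto g_j$ and $e_i\mapsto u_i$ sends $E$ into $K$ and kills $[E',\cF]$. Applying it to the two displayed formulas gives the result.
\end{proof}

What matters is that the $\mu_{ik}$ do not depend on the $u_i$. The expression in \ref{quadratic} is then a polynomial of degree two in the $u_i$.

\section{\'Etale neighbourhoods and quadratic equations}
The aim of this section is Corollary \ref{solve}. All rings in it are commutative.

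\subsection{A form of Lindel's lemma}
Lindel \cite{Li} showed that an \'etale neighbourhood of a local ring becomes trivial along a suitable hypersurface. We need the version in which the maximal ideal is replaced by an ideal of the Jacobson radical, and we give its proof.

\begin{lemma}\label{lindel}
Let $Z$ be a Noetherian ring and $J$ an ideal contained in its Jacobson radical. Let $B$ be an \'etale $Z$-algebra such that $Z/J\to B/JB$ is an isomorphism. Then there are $\nu\in J$ and a homomorphism of $Z$-algebras $B\to Z/(\nu)$.
\end{lemma}
\begin{proof}
Since $B$ is quasi-finite over $Z$, Zariski's main theorem \cite[Tag 00QB]{Sta} provides a subalgebra $C\subset B$, finite over $Z$, such that $\Spec B\to\Spec C$ is an open immersion. The induced open immersion $\Spec(B/JB)\to\Spec(C/JC)$ is also closed, because $C/JC\to B/JB=Z/J$ is surjective. Hence $C/JC=Z/J\times C_1$ for some ring $C_1$. Choose $b\in C$ with image $(0,1)$. Then $b\in JB$.

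As $C$ is finite over $Z$, every maximal ideal of $C$ contains $J$. By the choice of $b$, every closed point of $V(b)\subset\Spec C$ therefore lies in $\Spec B$. The closed set $V(b)\setminus\Spec B$ has no closed point, so it is empty. It follows that $B/bB=C/bC$.

This is a finite $Z$-algebra whose reduction modulo $J$ is $Z/J$. By Nakayama's lemma, $Z\to B/bB$ is surjective. Thus
\[B/bB=Z/\ka\]
for an ideal $\ka\subset J$, and it remains to see that $\ka$ is principal.

The surjection $B/\ka B\to B/bB=Z/\ka$ defines a section of an \'etale morphism. Its kernel $bB/\ka B$ is therefore generated by an idempotent, which lies in $JB/\ka B$. Let $\tilde B$ be the localization of $B$ at $1+JB$. The ideal $J\tilde B$ lies in the Jacobson radical of $\tilde B$, so this idempotent vanishes in $\tilde B/\ka\tilde B$. Hence $\ka\tilde B=b\tilde B$. Since $\tilde B$ is flat over $Z$ and $\tilde B/J\tilde B=Z/J$, we have
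\[\ka/J\ka=\ka\otimes_Z\tilde B/J\tilde B=\ka\tilde B/J\ka\tilde B,\]
which is a cyclic $Z/J$-module. By Nakayama's lemma again, $\ka$ is principal.
\end{proof}

\subsection{Solutions modulo two elements}
In this subsection, $Z$ is a Noetherian ring and $J$ is an arbitrary ideal.

\begin{prop}\label{hensel}
Let $\Theta_1,\dots,\Theta_s\in Z[X_1,\dots,X_s]$ have their coefficients in $J$, and let $\xi_1,\dots,\xi_s\in Z$. There are $\nu_1,\nu_2\in J$ such that the system
\[X_i+\Theta_i(X_1,\dots,X_s)=\xi_i\qquad(1\le i\le s)\]
has a solution in $Z/(\nu_1^2,\nu_2^2)$.
\end{prop}
\begin{proof}
Let $\tilde Z$ be the localization of $Z$ at $1+J$, and let $\delta$ be the Jacobian determinant of the system. Then $\delta\equiv1$ modulo $J$. The algebra
\[B=\tilde Z[X_1,\dots,X_s][1/\delta]\big/(X_i+\Theta_i-\xi_i)_{1\le i\le s}\]
is \'etale over $\tilde Z$, and $B/JB=\tilde Z/J\tilde Z$. By \ref{lindel} there is a homomorphism $B\to\tilde Z/(\nu_1)$ with $\nu_1\in J\tilde Z$. After multiplying by a unit we may assume that $\nu_1\in J$. Since $B$ is \'etale, the homomorphism lifts to $\tilde Z/(\nu_1^2)$.

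The ring $\tilde Z/(\nu_1^2)$ is the filtered colimit of the rings $(Z/(\nu_1^2))[1/(1+\nu_2)]$ with $\nu_2\in J$. The system is finite, so it has a solution in one of them. That ring maps to $Z/(\nu_1^2,\nu_2^2)$, where $1+\nu_2$ is invertible.
\end{proof}

\begin{cor}\label{solve}
Let $\ell:U\to T$ be a surjection of $Z$-modules with $T$ finitely generated, and let $\beta:U\times U\to TJ$ be $Z$-bilinear. For every $t\in T$, there are $u\in U$ and $\nu_1,\nu_2\in J$ such that
\[t\in\ell(u)+\beta(u,u)+T\nu_1^2+T\nu_2^2.\]
\end{cor}
\begin{proof}
Choose $u_1,\dots,u_s\in U$ whose images $t_i=\ell(u_i)$ generate $T$. Write $t=\sum_it_i\xi_i$ and $\beta(u_j,u_k)=\sum_it_i\theta_{ijk}$, with $\xi_i\in Z$ and $\theta_{ijk}\in J$. Apply \ref{hensel} to $\Theta_i=\sum_{j,k}\theta_{ijk}X_jX_k$. Lift the solution to $(z_1,\dots,z_s)\in Z^s$ and take $u=\sum_iu_iz_i$.
\end{proof}

\section{Uniform bounds}
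In this section we prove Theorem \ref{thmA}. The key statement is \ref{key}, which will be applied twice. Throughout, $G=\langle g_1,\dots,g_d\rangle$.

\subsection{A homotopy lemma}
Let $R$ be a normal subgroup of $G$. Put $Q=G/R$ and $\La=\bZ Q$, and consider the $\La$-module $M=R/R'$.

\begin{defi}
A central element $\nu\in\La$ is \emph{negligible} if $\nu=\nu'+\sigma$ with $\nu'\in I_Q$ and $\sigma I_Q=0$.
\end{defi}

Let $F$ be the free group of rank $d$, let $\tilde R$ be the kernel of $F\to Q$, and put $\tilde M=\tilde R/\tilde R'$. Then $M$ is a quotient of $\tilde M$, and there is an exact sequence of $\La$-modules \cite[Prop.~II.5.4]{Br}
\begin{equation}\label{relation}
0\to\tilde M\to\La^d\xrightarrow{\ \partial\ }I_Q\to0.
\end{equation}
The next lemma is a chain-level form of the classical fact that the centre of $\La$ acts on the homology of $Q$ through the augmentation.

\begin{lemma}\label{homotopy}
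Let $\nu$ be negligible.
\begin{enumerate}
\item $M\nu$ is contained in a submodule of $M$ generated by $d$ elements.
\item For every $\La$-module $P$, we have $P\nu\subset PI_Q+P^Q$, where $P^Q$ is the submodule of invariants.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Choose $v\in\La^d$ with $\partial v=\nu'$, and define $h:\La^d\to\La^d$ by
\[h(z)=z\nu-v\cdot\partial z.\]
As $\nu$ is central, $h$ is $\La$-linear and $\partial h(z)=(\nu-\nu')\,\partial z=\sigma\,\partial z=0$. So $h$ takes its values in $\tilde M$. On $\tilde M$ it is multiplication by $\nu$. Hence $\tilde M\nu\subset h(\La^d)\subset\tilde M$, and we pass to the quotient $M$.

(ii) For $u\in P$, we have $u\nu=u\nu'+u\sigma$, and $u\sigma$ is killed by $I_Q$.
\end{proof}

\begin{defi}
A pair $(Z,J)$ is \emph{admissible} for $Q$ if:
\begin{enumerate}
\item $Z$ is a Noetherian subring of the centre of $\La$, over which $\La$ is a finitely generated module;
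\item $z^*=z$ for all $z\in Z$;
\item $J$ is an ideal of $Z$ consisting of negligible elements.
\end{enumerate}
\end{defi}

\begin{lemma}\label{pairs}
\begin{enumerate}
\item If $Q$ is finite of order $m$, then $(\bZ,m\bZ)$ is admissible.
\item If $A$ is an abelian normal subgroup of finite index in $Q$, there are an admissible pair $(Z,J)$ with $Z\subset\bZ A$ and an integer $k\ge1$ such that $I_A^k\subset J\cdot\bZ A$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) With $\sigma=\sum_{g\in Q}g$, we have $m-\sigma\in I_Q$ and $\sigma I_Q=0$. So $m$ and its multiples are negligible.

(ii) The group $A$ is finitely generated. Let $\Delta$ be the finite group of automorphisms of $A$ generated by inversion and by conjugation by $Q$. Put $Z=(\bZ A)^\Delta$ and $J=Z\cap I_A$. By Noether's finiteness theorem, $Z$ is a finitely generated ring and $\bZ A$ is a finitely generated $Z$-module. The elements of $Z$ are central in $\La$ and fixed by $*$, and $J\subset I_Q$. So the pair is admissible.

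Every $\alpha\in I_A$ is a root of $\prod_{\tau\in\Delta}(X-\tau(\alpha))$, whose non-leading coefficients lie in $J$. Hence $\alpha^{|\Delta|}\in J\cdot\bZ A$. As the ideal $I_A$ is finitely generated, some power of it lies in $J\cdot\bZ A$.
\end{proof}

\subsection{The key statement}
We keep the notation $R,Q,\La,M$.

\begin{prop}\label{key}
Let $(Z,J)$ be admissible for $Q$. Let $K\le R$ be a normal subgroup of $G$ such that:
\begin{enumerate}
\item $[K,{}_cR]=1$ for some $c$;
\item the image of $K$ in $M$ is contained in $MJ$.
\end{enumerate}
Then $\wid(K,G)\le5d$, and $\|a\|\le18d^2$ for every $a\in[K,G]$.
\end{prop}

Put $D=[K,R]$, so that $K'\le D\le K\cap R'$. We begin with the case where $D$ is central.

\begin{lemma}\label{central}
Under the hypotheses of \ref{key}, suppose that $D$ is central in $G$. Then every $a\in D$ is a product of $3d$ commutators $[x,g]$ with $x\in K$ and $g\in G$, and $\|a\|\le2d+12d^2$.
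\end{lemma}
\begin{proof}
\emph{The pairing.} The group $P=K/D$ is abelian and centralized by $R$, so it is a $\La$-module. The inclusion of $K$ in $R$ induces a $\La$-linear map $\pi:P\to M$, with image in $MJ$.

Since $D$ is central, \eqref{ident} shows that the commutator map $K\times R\to D$ is multiplicative in each variable and invariant under conjugation. It therefore induces a surjective homomorphism
\[b:(P\otimes_{\bZ}M)_Q\to D,\qquad b(u\otimes r)=[u,r],\]
where the subscript denotes coinvariants for the diagonal action.

Choose a finitely generated submodule $P_0\subset P$ such that $a$ is the image of an element $t$ of
\[T=(P_0\otimes_{\bZ}M)_Q.\]
We still write $b$ for the map $T\to D$. In $T$ we have $u\lambda\otimes r=u\otimes r\lambda^*$ for $\lambda\in\La$. As $Z$ is central and fixed by $*$, the group $T$ is a $Z$-module with
\[(u\otimes r)z=uz\otimes r=u\otimes rz.\]

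\emph{The equation.} The ring $\La$ is Noetherian, so $M$ is finitely generated by \eqref{relation}. Let $r_1,\dots,r_n\in R$ represent generators of $M$. Let $\mu_{ik}$ be the elements given by \ref{quadratic}, which we view in $\La$. For $u,u'\in U=P_0^n$, put
\[\ell(u)=\sum_iu_i\otimes r_i,\qquad\beta(u,u')=\sum_{i,k}u_i\otimes\pi(u'_k)\mu_{ik}.\]
The map $\ell:U\to T$ is $Z$-linear and surjective. In particular $T$ is finitely generated over $Z$. The map $\beta$ is $Z$-bilinear, and its values lie in $TJ$ because those of $\pi$ lie in $MJ$.

By \ref{solve}, there are $u\in U$ and $\nu_1,\nu_2\in J$ such that
\[t=\ell(u)+\beta(u,u)+t_1+t_2,\qquad t_1\in T\nu_1^2,\quad t_2\in T\nu_2^2.\]
Proposition \ref{quadratic}, applied to lifts of the $u_i$ to $K$, says that $b(\ell(u)+\beta(u,u))\in\Pi(K)$. It remains to show that, for $\nu\in J$, every element of $b(T\nu^2)$ is a product of $d$ commutators $[x,g]$ with $x\in K$, each of which has $\|[x,g]\|\le6d$.

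\emph{The error term.} By \ref{homotopy}(i), there are $\rho_1,\dots,\rho_d\in R$ with $M\nu\subset\sum_k\rho_k\La$. For $v\in P_0$ and $r\in M$, write $r\nu=\sum_k\rho_k\lambda_k$. Then
\[(v\otimes r)\nu^2=v\nu\otimes r\nu=\sum_kv\lambda_k^*\nu\otimes\rho_k.\]
By additivity, every element of $T\nu^2$ has the form $\sum_{k=1}^dv_k\nu\otimes\rho_k$ with $v_k\in P_0$. Its image under $b$ is a product of $d$ commutators of the required kind.

To estimate their length, use \ref{homotopy}(ii) to write $v_k\nu=v'+v''$ with $v'\in PI_Q$ and $v''\in P^Q$. The element $v'$ has a lift $x'\in\Pi(K)$ by \ref{abelian}, so $\|[x',\rho_k]\|\le2\|x'\|\le4d$. A lift $x''\in K$ of $v''$ satisfies $[x'',G]\le D$, so $g\mapsto[x'',g]$ is a homomorphism from $G$ to the central subgroup $D$. Hence, for some integers $n_j$,
\[[x'',\rho_k]=\prod_j[x'',g_j]^{n_j}=\prod_j[(x'')^{n_j},g_j]\in\Pi(K).\]
Thus $\|b(v_k\nu\otimes\rho_k)\|\le4d+2d$, as required.
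\end{proof}

\begin{proof}[Proof of \ref{key}]
Let $a\in[K,G]$. Since $K/D$ is abelian, \ref{abelian} gives $a=a_1a'$ with $a_1\in\Pi(K)$ and $a'\in D$.

Passing to $G/[D,G]$ changes neither $Q$ nor $M$, so \ref{central} applies in this quotient. Modulo $[D,G]$, the element $a'$ is therefore a product of $3d$ commutators $[x,g]$ with $x\in K$. It is also, modulo $[D,G]$, a product of at most $2d+12d^2$ conjugates of the $g_j^{\pm1}$.

Finally, $[D,G]=\Pi(D)$ by \ref{linear}. Altogether, $a$ is a product of $d+3d+d$ commutators of the required kind, and $\|a\|\le6d+12d^2\le18d^2$.
\end{proof}

\subsection{Proof of the main theorem}
Put $\eta(d)=2\kappa(d)+36d^2$. The inequality $\hwid(H,G)\le\wid(H,G)$ is clear, so Theorem \ref{thmA} is contained in the following statement.

\begin{thm}\label{main}
Let $G=\langle g_1,\dots,g_d\rangle\in\cV$, and let $H$ be a normal subgroup such that $G/H$ is virtually polycyclic. Then:
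\begin{enumerate}
\item $\wid(H,G)\le\hwid(H,G)+10d\le\kappa(d)+10d$;
\item $\|a\|\le\eta(d)$ for every $a\in[H,G]$.
\end{enumerate}
\end{thm}

Fix a normal subgroup $N$ of finite index in $G$ with $N'$ nilpotent. Put $H_0=H\cap N$ and $H_i=[H_0,{}_iN]$. We make two reductions.

\subsubsection{Reduction to a virtually polycyclic group}\label{red1}
Take $R=N'$, so that $A=N/R$ is abelian of finite index in $Q=G/R$. Let $(Z,J)$ and $k$ be given by \ref{pairs}(ii), and put $K=H_{k+1}$. Since $H_1\le R$, we have $K\le R$, and the image of $K$ in $M=R/R'$ lies in $MI_A^k\subset MJ$. As $R$ is nilpotent, \ref{key} applies to $K$.

Let $G_1=G/[K,G]$. The image of $H_{k+2}$ in $G_1$ is trivial. We claim that $G_1$ is virtually polycyclic.

The group $G/H_0$ is virtually polycyclic, so $N/H_0$ is finitely presented. As $N$ is finitely generated, $H_0$ is the normal closure in $N$ of a finite set. Hence the abelian group $H_0/H_1$ is finitely generated. The commutator induces surjections
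\[H_i/H_{i+1}\otimes N/N'\to H_{i+1}/H_{i+2},\]
so every $H_i/H_{i+1}$ is finitely generated. The image of $H_0$ in $G_1$ is thus a finitely generated nilpotent group, and the claim follows.

\subsubsection{Reduction to a central subgroup of finite index}\label{red2}
We now work in $G_1$ and keep the same letters for the images of $N$, $H$ and $H_0$. Let $m$ be the index of $N$, and put $L=H_0^m$. As $H_0$ is finitely generated and nilpotent, $L$ has finite index in $H_0$, and hence in $H$.

Take this time $R=N$, with the admissible pair $(\bZ,m\bZ)$ of \ref{pairs}(i). We have $[L,{}_{k+2}N]=1$, and the image of $L$ in $N/N'$ consists of multiples of $m$. So \ref{key} applies to the subgroup $L$ of $G_1$.

In $G_2=G_1/[L,G_1]$, the image of $L$ is central and has finite index in the image of $H$. Such a group is controlled by its finite quotients:

\begin{lemma}\label{finite}
Let $G=\langle g_1,\dots,g_d\rangle$ be virtually polycyclic. Let $H$ be a normal subgroup containing, with finite index, a central subgroup $L$ of $G$. Then $\wid(H,G)=\hwid(H,G)$, and $\|a\|\le2\kappa(d)$ for every $a\in[H,G]$.
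\end{lemma}
\begin{proof}
We first show that the set $X=\{[h,g]:h\in H,\ g\in G\}$ is finite. Let $e=|H/L|$, and let $C$ be the centralizer of $H/L$, which has finite index in $G$. For $h\in H$ and $c\in C$, we have $[h,c]\in L$ and $[h,c]^e=[h^e,c]=1$. The torsion subgroup of $L$ is finite, so $h$ has finitely many conjugates under $C$, and hence under $G$. Since $[h,g]$ depends only on $g$ and the coset $hL$, the set $X$ is finite.

Let $n=\hwid(H,G)$, which is at most $\kappa(d)$, and let $Y$ be the finite set of products of $n$ elements of $X$. Then $[H,G]\subset YU$ for every normal subgroup $U$ of finite index. As $G$ is residually finite and $Y$ is finite, $[H,G]=Y$. This proves the first assertion, and shows that $[H,G]$ is finite.

Choose $U$ with $U\cap[H,G]=1$. By \ref{NS}(i), an element $a\in[H,G]$ is congruent modulo $U$ to a product of $\kappa(d)$ commutators $[h,g_j^{\pm1}]$ with $h\in H$. Both lie in $[H,G]$, so they are equal.
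\end{proof}

\begin{proof}[End of the proof of \ref{main}]
Let $\bar H$ be the image of $H$ in $G_2$. Apply \eqref{devis} and \ref{key} twice, and then \ref{finite}. This gives
\[\wid(H,G)\le5d+5d+\wid(\bar H,G_2)=10d+\hwid(\bar H,G_2)\le10d+\hwid(H,G).\]
In the same way, $\|a\|\le18d^2+18d^2+2\kappa(d)$ for $a\in[H,G]$.
\end{proof}

Corollary \ref{corA} follows by taking $H=G$ and using \ref{classV}.

\begin{rmq}\label{limit}
Proposition \ref{key} needs $\bZ Q$ to be finite over a central subring. This is what turns the equation of \ref{central} into a finite system over a commutative ring. The condition fails for $Q=\bZ\wr\bZ$, for instance, and our argument does not apply to free soluble groups of large derived length. It does show that, should one of them have infinite commutator width, this could not be detected in its linear quotients.
\end{rmq}

\section{Applications}
\subsection{Groups of derived length three}

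\begin{thm}\label{three}
Let $G$ be generated by $d$ elements.
\begin{enumerate}
\item If $G'$ is nilpotent, then $\cw(G)\le6d$.
\item If $G$ is soluble of derived length at most three, then $\cw(G)\le7d$.
\item If $G$ is free soluble of rank $d$ and derived length three, then $\cw(G)\ge\lfloor d/2\rfloor$.
\end{enumerate}
\end{thm}
\begin{proof}
(i) Carry out \ref{red1} with $H=N=G$. Then $G_1$ is nilpotent, so $\cw(G_1)\le d$ by Stroud's observation. By \eqref{devis}, $\cw(G)\le d+5d$.

(ii) The subgroup $G''$ is abelian, so $\wid(G'',G)\le d$ by \ref{abelian}. The derived subgroup of $G/[G'',G]$ is nilpotent, and we conclude by (i) and \eqref{devis}.

(iii) The group $G$ maps onto the free nilpotent group of rank $d$ and class two. The derived subgroup of the latter is $\bigwedge^2\bZ^d$, and its commutators are the decomposable vectors. A sum of $n$ of these has rank at most $2n$, while $\bigwedge^2\bZ^d$ has elements of rank $2\lfloor d/2\rfloor$.
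\end{proof}

\subsection{Verbal subgroups}
To apply \ref{main}(ii) to a given length, we need short generators. The use of two successive finite quotients in the next proof is in the spirit of \cite{KN}.

\begin{lemma}\label{gens}
Let $G\in\cV$ be a $d$-generator group with a length $|\cdot|$. Suppose that every finite quotient of $G$ is generated by the images of $e\ge1$ elements of length at most $l$. Then $G$ is generated by $2e+d$ elements of length at most $4el$. Consequently, $|a|\le4el\,\eta(2e+d)$ for all $a\in G'$.
\end{lemma}
\begin{proof}
Let $N$ be a normal subgroup of finite index with $R=N'$ nilpotent. Let a bar denote images in $G/[R,G]$. Then $\bar N$ is finitely generated and nilpotent.

Choose $s_1,\dots,s_e$, of length at most $l$, whose images generate the finite group $\bar G/\bar N^2$. Let $S_1\le\bar G$ be the subgroup generated by the $\bar s_j$. Then $(S_1\cap\bar N)\bar N^2=\bar N$. The finitely generated abelian group $\bar N/(S_1\cap\bar N)\bar N'$ is thus $2$-divisible, and hence finite. Since $\bar N$ is finitely generated and nilpotent, $S_1\cap\bar N$ has finite index in $\bar N$. So $S_1$ contains a normal subgroup $U$ of finite index in $\bar G$.

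Choose $s_{e+1},\dots,s_{2e}$, of length at most $l$, whose images generate $\bar G/U$. The subgroup $S=\langle s_1,\dots,s_{2e}\rangle$ then satisfies $S[R,G]=G$. In particular the $s_j$ generate $G/R$, so that
\[[R,G]/R'=\sum_{j=1}^{2e}(R/R')(s_j-1).\]
Hence each of the $d$ generators $g_i$ of $G$ lies in $St_iR'$, for some $t_i=\prod_{j=1}^{2e}[x_{ij},s_j]$ with $x_{ij}\in R$. We have $|t_i|\le4el$.

The subgroup $S_2=\langle S,t_1,\dots,t_d\rangle$ satisfies $S_2R'=G$, so $(S_2\cap R)R'=R$. As $R$ is nilpotent, this forces $R\le S_2$, and hence $S_2=G$. The last assertion is \ref{main}(ii), applied with $H=G$ and with these $2e+d$ generators.
\end{proof}

\begin{thm}\label{words}
Let $G\in\cV$ be generated by $d$ elements.
\begin{enumerate}
\item The word $[x_1,\dots,x_c]$ has width at most $(\kappa(d)+10d)^{c-1}$ in $G$.
\item The width in $G$ of a non-commutator word $w$ is bounded in terms of $w$ and $d$.
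\end{enumerate}
\end{thm}
\begin{proof}
(i) We argue by induction on $c$, the case $c=1$ being trivial. Let $H$ be the term $\gamma_{c-1}(G)$ of the lower central series. The group $G/H$ is polycyclic. By \ref{main}(i), every element of $\gamma_c(G)=[H,G]$ is a product of $\kappa(d)+10d$ commutators $[h,g]$ with $h\in H$.

Suppose that $h$ is a product of $n$ values of $[x_1,\dots,x_{c-1}]^{\pm1}$. Then $[h,g]$ is a product of $n$ values of $[x_1,\dots,x_c]^{\pm1}$. This follows from \eqref{ident} and from the fact that $[x^{-1},g]$ is conjugate to $[x,g]^{-1}$.

(ii) Let $q\ge1$ be the absolute value of a non-zero exponent sum of $w$. Let $W=w(G)$, and let $|\cdot|$ be the word length on $W$ with respect to the values of $w^{\pm1}$ in $G$. It is a length in the sense of \ref{conv}, and $|x^q|\le1$ for all $x\in G$.

The group $G/W$ is finitely generated, virtually soluble and of exponent dividing $q$, so it is finite. Its order is bounded in terms of $d$ and $q$, by the solution of the restricted Burnside problem \cite{Ze}. Hence $W\in\cV$ is generated by $d'$ elements, where $d'\ge1$ depends only on $d$ and $q$.

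Every finite quotient of $W$ is a quotient of $W/U=w(G/U)$, for some $U\le W$ that is normal of finite index in $G$. By \ref{NS}(ii), the group $W$ satisfies the hypothesis of \ref{gens} with $e=d'$ and $l=\kappa_1(w,d)$. So $W$ has generators $s_1,\dots,s_{3d'}$ of length at most $4d'l$, and the length is at most $4d'l\,\eta(3d')$ on $W'$.

Finally, every element of $W$ is congruent modulo $W'$ to a product $\prod_js_j^{n_j}$. Dividing $n_j$ by $q$ shows that $|s_j^{n_j}|\le1+q|s_j|$, which completes the proof.
\end{proof}

\subsection{Surfaces and metric approximation}

\begin{cor}\label{genus}
Let $G\in\cV$ be generated by $d$ elements. Every class in $H_2(G,\bZ)$ is the image of the fundamental class of a closed connected oriented surface of genus at most $\kappa(d)+10d$.
\end{cor}
\begin{proof}
Write $G=F/E$ with $F$ free of rank $d$. The group $F/[E,F]$ is a $d$-generator central extension of $G$, so it lies in $\cV$. By Hopf's formula $H_2(G,\bZ)=(E\cap F')/[E,F]$ and \ref{main}(i), any class is represented by an element $\prod_{i=1}^n[a_i,b_i]\in E$ with $n=\kappa(d)+10d$. The images of the $a_i$ and $b_i$ define a homomorphism from the surface group of genus $n$ to $G$, and this homomorphism represents the class \cite[sect.~II.5]{Br}.
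\end{proof}

For soluble groups, it is enough in \ref{main}(ii) to have generators of the abelianization.

\begin{prop}\label{relative}
There is a function $\eta_1(r,d)$ with the following property. Let $G\in\cV$ be soluble and generated by $d$ elements, and suppose that $G=G'\langle y_1,\dots,y_r\rangle$. Then every element of $G'$ is a product of at most $\eta_1(r,d)$ conjugates of the $y_i^{\pm1}$.
\end{prop}
\begin{proof}
The quotient of $G$ by the normal closure of the $y_i$ is perfect and soluble, hence trivial. So the conjugates of the $y_i^{\pm1}$ generate $G$ and define a length on it. By \ref{NS}(iii), Lemma \ref{gens} applies with $e=\kappa_2(r,d)$ and $l=1$.
\end{proof}

Let $(G_n)$ be a family of groups with lengths $|\cdot|_n\le1$, and let $\omega$ be an ultrafilter on the index set. The \emph{metric ultraproduct} is the quotient of $\prod_nG_n$ by the normal subgroup of the $(x_n)$ with $\lim_\omega|x_n|_n=0$. The deduction below follows that of \cite{NST} for finite soluble groups.

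\begin{cor}\label{approx}
A metric ultraproduct of soluble linear groups, of arbitrary dimensions and over arbitrary fields, has no non-trivial finitely generated perfect subgroup.
\end{cor}
\begin{proof}
Let $a_1,\dots,a_d$ generate a perfect subgroup. Write $a_i=v_i(a_1,\dots,a_d)$, with $v_i$ in the derived subgroup of the free group. Choose representatives $(a_{i,n})_n$ of the $a_i$, and put
\[\Gamma_n=\langle a_{1,n},\dots,a_{d,n}\rangle,\qquad v_{i,n}=v_i(a_{1,n},\dots,a_{d,n}),\qquad y_{i,n}=v_{i,n}^{-1}a_{i,n}.\]
Then $\lim_\omega|y_{i,n}|_n=0$. The group $\Gamma_n$ is soluble and lies in $\cV$. It is generated modulo $\Gamma_n'$ by the $y_{i,n}$, and $v_{i,n}\in\Gamma_n'$. By \ref{relative},
\[|a_{i,n}|_n\le(1+\eta_1(d,d))\max_j|y_{j,n}|_n.\]
Taking the limit along $\omega$ gives $a_i=1$ for all $i$.
\end{proof}

\end{document}
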